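\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZT}{\hat Z^{-1}_{\mathrm{THAMES}}}
\newcommand{\ZM}{\hat Z^{-1}_{M}}

\title{Marginal Likelihoods for Mixture Models\\ with Arbitrarily Overlapping Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The truncated harmonic mean estimator (THAMES) of the marginal likelihood of a mixture model averages over all $G!$ labellings of the components. Metodiev et al.\ reduced this average to a sum over the topological orderings of a graph, whose number is still factorial in the number of overlapping components. We show that overlap is not an obstacle. For every symmetric posterior, a randomised THAMES built on matrix permanents is consistent, asymptotically normal and invariant to label switching, and it matches the value and the precision of the full average to any given tolerance. Its cost per draw is polynomial, times a factor that measures the correlation between different components in the truncation ellipsoid. This factor is one for block-diagonal ellipsoids. It cannot be removed in general: if random subset sums are pseudorandom, no estimator with the same inputs matches the THAMES in polynomial time on all ellipsoids. We also remove a factor $G!$ from the known variance bound for Gaussian mixture posteriors, which makes that bound sharp.
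\end{abstract}

\section{Introduction}

The marginal likelihood $Z$ is the standard Bayesian tool for selecting the number $G$ of components of a mixture model, and it usually has to be estimated by simulation. Under an exchangeable prior, relabelling the components leaves the posterior unchanged, but Markov chain Monte Carlo (MCMC) samplers seldom visit the $G!$ labellings evenly. The usual cure is to average the estimator over all of them. This article asks when the precision of that average can be obtained at polynomial cost.

\paragraph{Marginal likelihood estimation}
Averaging over labellings was proposed by Berkhof et al.\ \cite{Berkhof} and underlies the fully symmetric bridge sampler of Fr\"uhwirth-Schnatter \cite{FS}. Marin and Robert \cite{MR} sample a few labellings uniformly, which can miss all those that matter. Lee and Robert \cite{LR} discard negligible labellings after a pilot run over all $G!$ of them. The partition estimator of Hairault et al.\ \cite{HRR} avoids labels, but it needs conjugacy and a partition of the data that the chain visits repeatedly. Recent work also treats multimodality by ellipsoidal coverings \cite{Naderi} and by sampling on a fundamental domain \cite{Hu}.

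The closest work is that of Metodiev, Perrot-Dock\`es, Latouche and Raftery \cite{M}, who adapted the truncated harmonic mean estimator (THAMES) of \cite{M0} to mixtures. Their Theorem 3.3 replaces the $G!$ labellings by a set $\Omega$ of topological orderings. This set is small for well separated components, but $k$ mutually overlapping components force $|\Omega|\ge k!$. They then shrink the truncation ellipsoid, at the price of a larger variance. The extension to block models \cite{Mblock} has a similar factorial cost in the number of ambiguous clusters.

\paragraph{Our proposal}
We replace the sum over $\Omega$ by a weighted sample of labellings. The resulting estimator uses the same posterior draws and the same likelihood evaluations as the THAMES. It is
\begin{itemize}
\item as precise as the full average, up to any given tolerance, with no assumption on the shape of the posterior (Theorem \ref{thm:stat});
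\item computed at a cost that is polynomial apart from a factor $\Lambda$, which depends on the correlation between components and not on their overlap (Theorem \ref{thm:cost}, our main result).
\end{itemize}
One would like polynomial cost for every ellipsoid. Theorem \ref{thm:hard} shows that, under a standard cryptographic assumption, no estimator with these inputs achieves it.

Several ingredients are known. Symmetrised product densities are permanents \cite{VV}, and permanents have been used for marginal likelihoods in binary response models \cite{CM}. Random relabelling has been used for parameter estimation \cite{Sperrin}. We approximate permanents as in \cite{JSV,CGVY} and pass from counting to sampling as in \cite{JVV}. Our ratio estimator is a form of bridge sampling \cite{MW} with random weights \cite{AR}, and its correction term is the probability that an iterated importance resampling step selects a new proposal \cite{ALV}. What we believe to be new is the pointwise second moment bound for this correction, together with the upper and lower bounds on the cost of symmetrisation.

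\paragraph{Outline of the paper}
Section \ref{sec:prev} recalls the THAMES. Sections \ref{sec:est} and \ref{sec:cost} define our estimator and bound its cost. Section \ref{sec:gauss} treats Gaussian mixture posteriors and Section \ref{sec:hard} gives the lower bound. Section \ref{sec:disc} discusses what remains open. All proofs are in Supplement A.

\section{Previous work on the THAMES}\label{sec:prev}

Write the parameter as $\theta=(x_1,\dots,x_G)$, where the block $x_g=(\xi_g,\tau_g)\in\mathbb R^u$ holds the parameters and the proportion of component $g$. The parameter space $\Theta$ is the hyperplane $\sum_g\tau_g=1$. If the proportions are known, then $x_g=\xi_g$ and $\Theta=(\mathbb R^u)^G$. Volumes $V$, densities and covariance matrices refer to the $R$ free coordinates of $\Theta$. A permutation $\sigma$ acts by $\sigma\theta=(x_{\sigma(1)},\dots,x_{\sigma(G)})$. This is an affine map of finite order, so it preserves volume. For a function $f$ on $\Theta$, put
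\[
\bar f(\theta)=\frac1{G!}\sum_\sigma f(\sigma\theta),
\]
and call $f$ symmetric if $f=\bar f$. We assume that $\pi L$, the prior density times the likelihood, is symmetric and that $Z=\int\pi L\in(0,\infty)$. The posterior density is $p=\pi L/Z$.

Following Reichl \cite{Reichl}, the THAMES truncates to the intersection of
\[
E=\{\theta:(\theta-\hat\theta)^\top\hat\Sigma^{-1}(\theta-\hat\theta)<c^2\}
\qquad\text{and}\qquad H=\{\theta:\pi(\theta)L(\theta)>q\},
\]
where $q>0$. These sets are tuned on a preliminary sample, and we treat them as fixed, as in \cite[Theorem 3.1]{M}. Let $h=\one_E/V(E)$ and $\rho=V(E\cap H)/V(E)$, and assume $\rho>0$. Given posterior draws $\theta^{(1)},\dots,\theta^{(T)}$ and independent uniform draws $\vartheta^{(1)},\dots,\vartheta^{(T)}$ from $E$, the estimator of \cite{M} is
\begin{equation}\label{eq:thames}
\ZT=\sum_{t=1}^T\frac{\one_H(\theta^{(t)})\,\bar h(\theta^{(t)})}{\pi(\theta^{(t)})L(\theta^{(t)})}\Bigg/\sum_{t=1}^T\one_H(\vartheta^{(t)}).
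\end{equation}
Terms outside $H$ count as zero. The expensive quantity is $\bar h(\theta)$, which requires the number of permutations that move $\theta$ into $E$.

To compute it, Metodiev et al.\ rank the components by a score $W(\xi_g)$ obtained from quadratic discriminant analysis. They join $g$ to $g'$ if $W(\xi_g)<W(\xi_{g'})$ throughout $E$, and take for $\Omega$ the topological orderings of this directed graph. With ties broken by the lexicographic order of the blocks, the vector of ranks of any point of $E$ is such an ordering. Hence only $|\Omega|$ permutations need to be tested \cite[Theorem 3.3]{M}. If $E$ contains a point at which all $\xi_g$ coincide, however, the graph has no edges and $|\Omega|=G!$, whatever the score and even if $E$ is a ball.

\section{Methods}

\subsection{Truncated harmonic mean estimation with random relabelling}\label{sec:est}

A \emph{random relabelling} consists of a random seed $\omega$ and, for each seed, a function $r_\omega:\Theta\to[0,1]$ that is positive on $E$ and satisfies $\sum_\sigma r_\omega(\sigma\theta)=1$. A \emph{trial} at $\theta$ sorts the blocks of $\theta$, draws a fresh seed, selects the labelled point $\sigma\theta$ with probability $r_\omega(\sigma\theta)$, and reports
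\[
U=w_\omega(\sigma\theta),\qquad\text{where } w_\omega=\frac{h}{G!\,r_\omega}\text{ on }E\text{ and }w_\omega=0\text{ elsewhere}.
\]
The mean of $U$ is $\bar h(\theta)$. Its relative variance may be huge, so we do not use the plain average of the trials. Instead, we fix $M\ge2$, run independent trials $U_1,\dots,U_M$ with sum $S$, and set
\begin{equation}\label{eq:hhat}
\hat h=\frac SM\Bigl(1-\frac{U_1^2+\dots+U_M^2}{S^2}\Bigr),
\end{equation}
with $\hat h=0$ if $S=0$. This shrinks the average when the effective sample size of the trials is small. Points with two equal blocks form a null set, on which we impose no condition on $r_\omega$ and put $\hat h=0$.

The mass lost by shrinking can be accounted for in the volume estimate. At a uniform draw $\vartheta$ from $E$, we compute $U_0=w_\omega(\vartheta)$ with a fresh seed, run $M-1$ trials with sum $S'$, and set
\[
v=\frac{S'}{U_0+S'}.
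\]
Let $\hat h_t$ and $v_t$ be the values obtained at $\theta^{(t)}$ and $\vartheta^{(t)}$. The \emph{randomised THAMES} is
\begin{equation}\label{eq:new}
\ZM=\sum_{t=1}^T\frac{\one_H(\theta^{(t)})\,\hat h_t}{\pi(\theta^{(t)})L(\theta^{(t)})}\Bigg/\sum_{t=1}^T\one_H(\vartheta^{(t)})\,v_t .
\end{equation}
Since each trial starts by sorting, \eqref{eq:new} does not depend on how the posterior draws are labelled. Its precision is governed by the \emph{loss} $\delta_M=1-\EE v$.

\begin{theorem}\label{thm:stat}
The following holds for every symmetric posterior, every ellipsoid, every random relabelling and every $M\ge2$.
\begin{enumerate}
\item[(i)] If the posterior draws form an ergodic Markov chain with invariant density $p$, then $\ZM\to Z^{-1}$ almost surely as $T\to\infty$. If the chain is ergodic of degree 2, then $\sqrt T(Z\ZM-1)$ converges in distribution to a centred normal law.
\item[(ii)] Suppose that the draws are independent with density $p$ and that $\delta_M<\rho$. The asymptotic variances $s_M^2$ of $\sqrt T(Z\ZM-1)$ and $s^2$ of $\sqrt T(Z\ZT-1)$ satisfy
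\[
s_M^2+2\le(1-\delta_M/\rho)^{-2}\,(s^2+2).
\]
\item[(iii)] Suppose that each draw has density $p$, with arbitrary dependence between draws. For all $T$ and all $\varepsilon\in(0,1]$, the probability that $\ZT$ is defined and that
\[
\bigl|\ZM-\ZT\bigr|\le\varepsilon\bigl(Z^{-1}+\ZT\bigr)
\]
fails is at most $8\sqrt{\delta_M}/(\varepsilon\rho)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Consistency does not require $M$ to grow. The loss does not involve the posterior, so $M$ can be tuned by averaging $v$ over uniform draws, without evaluating the likelihood. Parts (ii) and (iii) call for a loss that is polynomially small in $\rho$. This is a mild requirement, because the THAMES itself needs about $1/\rho$ draws before its denominator is positive.
\end{remark}

\subsection{Calculating the randomised THAMES efficiently}\label{sec:cost}

We now choose the relabelling. The labels in a set $I\subseteq\{1,\dots,G\}$, which may be empty, are assigned by ranks as in \cite{M}. The other labels are assigned by means of permanents.

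Let $\Omega_I$ be a list of distinct one-to-one maps $I\to\{1,\dots,G\}$ that contains the restriction to $I$ of the vector of ranks of every point of $E$. One can use the restrictions of the elements of $\Omega$, or all one-to-one maps. Thus $|\Omega_I|\le\min(|\Omega|,G^{|I|})$ can be arranged, and $|\Omega_\emptyset|=1$.

We call a positive definite matrix $D$ \emph{$I$-separable} if there is a symmetric block matrix $(P_{gg'})$ such that
\begin{equation}\label{eq:sep}
(\theta-\theta')^\top D^{-1}(\theta-\theta')=\sum_{g,g'}(x_g-x'_g)^\top P_{gg'}(x_{g'}-x'_{g'})\qquad(\theta,\theta'\in\Theta),
\end{equation}
and the blocks $P_{gg'}$ with $g\ne g'$ both outside $I$ are all equal. The basic example is the block-diagonal case, in which $P_{gg'}=0$ for $g\neq g'$. Given such a $D$, define $\Lambda\ge1$ by
\[
\log\Lambda=\operatorname{tr}(D^{-1}\hat\Sigma)-R-\log\det(D^{-1}\hat\Sigma).
\]
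This is twice the Kullback--Leibler divergence of $N(0,\hat\Sigma)$ from $N(0,D)$. If $\Theta=(\mathbb R^u)^G$ and $D$ is the block-diagonal part of $\hat\Sigma$, then
\[
\Lambda=\frac{\prod_{g=1}^G\det\hat\Sigma_{gg}}{\det\hat\Sigma}.
\]

We count arithmetic operations, elementary functions and uniform or normal random numbers at unit cost. The list $\Omega_I$, the blocks in \eqref{eq:sep} and a diagonalisation of $D^{-1}\hat\Sigma$ are prepared once, in advance.

\begin{theorem}\label{thm:cost}
There is an absolute constant $C$ with the following property. For every ellipsoid $E$, every set $I$, every $I$-separable $D$ and every $\delta\in(0,1)$, there are an explicit random relabelling and an explicit $M$ such that $\delta_M\le\delta$ and each of the values $\hat h_t$ and $v_t$ is computed in at most
\[
C\,|\Omega_I|\,\Lambda\,(R/\delta)^C
\]
operations. If $\hat\Sigma$ is itself $I$-separable, one can take $\Lambda=1$ and $M=\lceil12|\Omega_I|\sqrt R/\delta\rceil$. In particular, for a block-diagonal ellipsoid the cost is polynomial in $R$ and $1/\delta$, whatever its centre and radius.
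\end{theorem}

\begin{remark}
Taking all labels in $I$ and $D=\hat\Sigma$ recovers the cost $|\Omega|$ of \cite[Theorem 3.3]{M}, up to the polynomial factor. Taking $I=\emptyset$ gives a bound that does not involve $\hat\theta$ or $c$, so overlap plays no role and the ellipsoid need not be shrunk. Between these extremes, $I$ can be the set of components that are ordered relative to all others throughout $E$. Then $|\Omega_I|=1$, and only the dependence among the remaining components, conditional on those in $I$, needs to enter $\Lambda$.
\end{remark}

\begin{remark}
For moderate $G$, exact permanents are preferable to approximate ones. If $I=\emptyset$ and $\hat\Sigma$ is separable, all permanents needed at one draw can be tabulated with $G2^{G-1}$ multiplications, by expanding along rows and storing one value for each set of columns. The proof then gives $\delta_M\le3\sqrt R/M$. For $G=15$ the table takes $245{,}760$ multiplications, whereas $15!>10^{12}$.
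\end{remark}

\begin{remark}
Exact evaluation of $\bar h$ is \#P-hard even for diagonal $\hat\Sigma$. Given a $0/1$ matrix $(a_{gj})$, take $u=G$, $\hat\theta=0$ and $c^2=2$, and let $x_j$ be the $j$th unit vector. Give coordinate $j$ of block $g$ the precision $1/G$ if $a_{gj}=1$ and $2$ otherwise. The number of $\sigma$ with $\sigma\theta\in E$ is then the permanent of $(a_{gj})$, which is \#P-hard to compute \cite{Valiant}.
\end{remark}

\subsection{The THAMES for Gaussian mixture posteriors}\label{sec:gauss}

Theorem 3.2 of \cite{M} justifies ellipsoidal truncation by minimising an upper bound on the variance when the posterior is a mixture of $K$ Gaussians. That bound is \eqref{eq:var} below with the sum multiplied by $K$, and label switching makes $K=G!$. The factor is unnecessary.

\begin{theorem}\label{thm:var}
Let $p=\sum_{k=1}^Ka_kp_k$, where $a_k>0$ and $p_k$ is the $N(m_k,S_k)$ density. Let $A_k$ be sets of finite positive volume, and let $b_k\ge0$ sum to one. For independent posterior draws, the estimator
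\[
\hat Z^{-1}_{\mathrm{Mix}}=\frac1T\sum_{t=1}^T\sum_{k=1}^K\frac{b_k\one_{A_k}(\theta^{(t)})/V(A_k)}{\pi(\theta^{(t)})L(\theta^{(t)})}
\]
satisfies
\begin{equation}\label{eq:var}
T\operatorname{Var}\bigl(Z\hat Z^{-1}_{\mathrm{Mix}}\bigr)\le\sum_{k=1}^K\frac{b_k^2}{a_kV(A_k)^2}\int_{A_k}\frac{d\theta}{p_k(\theta)}-1 .
\end{equation}
The right side is the supremum of the left side over separate translations of the pairs $(p_k,A_k)$. It is less than $3\sqrt R$ if $b_k=a_k$ and $A_k=\{(\theta-m_k)^\top S_k^{-1}(\theta-m_k)<R\}$.
\end{theorem}

\begin{remark}
Removing the factor $K$ does not change the minimiser. The weights and ellipsoids found in \cite[Theorem 3.2]{M} therefore minimise the true worst-case variance over the positions of the modes.
\end{remark}

Theorem \ref{thm:cost} turns this polynomial variance into a bound on the total work. It is enough for the Gaussian mixture to account for a fraction of the posterior.

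\begin{corollary}\label{cor}
Let $\varphi$ be the $N(\hat\theta,\hat\Sigma)$ density, and suppose that $p\ge a\bar\varphi$ for some $a>0$. Take $c^2=R$ and $q=0$, and apply Theorem \ref{thm:cost} with $I=\emptyset$ and $\delta=1/2$. For $\varepsilon\in(0,1]$, a sample of $T=\lceil500\sqrt R/(a\varepsilon^2)\rceil$ independent posterior draws gives $|Z\ZM-1|\le\varepsilon$ with probability at least $3/4$. This takes $T$ evaluations of $\pi L$ and $O(\Lambda R^{C+1/2}/(a\varepsilon^2))$ further operations.
\end{corollary}

\subsection{The THAMES in the case of strongly correlated components}\label{sec:hard}

We now show that polynomial cost is out of reach for general ellipsoids. It would not be enough to show that $\bar h$ is hard to compute at some points, since the posterior might never visit them. We need a problem that is hard on average.

Let $a_1,\dots,a_n$ be independent and uniform modulo $8^n$. A \emph{subset sum test} receives these numbers and a target $y$. The target is either uniform and independent of them, or equal to $\sum_ib_ia_i \bmod 8^n$ for a uniform $b\in\{0,1\}^n$. The \emph{advantage} of the test is the difference between its acceptance probabilities in the two cases. The \emph{subset sum assumption} states that every polynomial-time test has advantage smaller than any inverse polynomial, for large $n$. Impagliazzo and Naor \cite{IN} showed that it follows from the average-case hardness of recovering $b$.

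We say that a randomised algorithm \emph{uses the inputs of the THAMES} if it accesses the posterior only through independent draws, the values of $\pi L$ at these draws, and the values of $\pi L$ at points of $E$ of its choice. It may process this information in any way. In this section time is counted in bit operations, and real inputs are read to finitely many digits.

\begin{theorem}\label{thm:hard}
Let $G\ge8$ be even and $n=G-1$. On $\Theta=\mathbb R^G$ there are an explicit ellipsoid $E$, a threshold $q$ and two symmetric unnormalised posteriors, with normalised densities $p_0$ and $p_1$, such that the following holds.
\begin{enumerate}
\item[(i)] The matrix $\hat\Sigma^{-1}$ is the identity plus a matrix of rank one, and $\Lambda\le1+G^416^n$ when $D$ is the identity.
\item[(ii)] The THAMES is unbiased for $Z^{-1}$ under both posteriors. Under $p_1$, its relative variance is $O(G^6/T)$.
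\item[(iii)] Suppose that an estimator uses the inputs of the THAMES and runs in time $t$. Suppose that it is within a factor $2$ of $Z^{-1}$ under $p_1$, and smaller than $2^{n/2}Z^{-1}$ under $p_0$, each with probability at least $2/3$. Then it yields a subset sum test with running time polynomial in $t$ and $G$ and advantage at least $1/(3t)-O(n2^{-n})$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (ii) and the Chebyshev and Markov inequalities, the THAMES meets both accuracy requirements in (iii) with $O(G^6)$ draws. So does any estimator that tracks it as in Theorem \ref{thm:stat}(iii), with small constant error and failure probability. Under the subset sum assumption, no such estimator runs in polynomial time. If every subset sum test needs time $2^{\Omega(n)}$ per unit of advantage, such an estimator needs time $\Lambda^{\Omega(1)}$ on these examples. The dependence on $\Lambda$ in Theorem \ref{thm:cost} is then correct up to the exponent.
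\end{remark}

\section{Discussion}\label{sec:disc}

Overlap alone does not make the average over labellings expensive. With a block-diagonal ellipsoid, any number of components may overlap, as empty components do, and the precision of the full average is still available in polynomial time. The obstacle is strong dependence between components that also overlap. Permanents should be useful for other estimators too. The symmetrised densities of \cite{Berkhof,LR,FS} are averages of complete-data posteriors, and when these factorise over the components, each average over labellings is a permanent.

Our results have limits. They are theoretical, we report no simulations, and we have not tried to optimise the exponent $C$. We take the ellipsoid as given. If it fits the posterior poorly, the THAMES and our estimator are both imprecise, and a block-diagonal ellipsoid may fit worse than a general one. Finally, Theorem \ref{thm:hard} gives a conditional lower bound, and its examples are symmetric densities that do not come from a standard mixture prior. It does not cover algorithms that evaluate the posterior at arbitrary points outside $E$. We do not know whether such evaluations can always make the cost polynomial.

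\appendix
\setcounter{section}{1}
\setcounter{theorem}{0}
\section*{Supplement A: proofs}

\subsection*{A.1 Proving that random relabelling preserves precision}

Let $\EE_\theta$ denote expectation over trials at $\theta$. The law of a trial is the same at $\theta$ and at $\sigma\theta$. Throughout, $\vartheta$ is uniform on $E$.

\begin{lemma}\label{lem:w}
For every random relabelling and every $M\ge2$:
\begin{enumerate}
\item[(a)] $\EE_\theta\hat h\le\bar h(\theta)$ and $\EE_\theta\hat h^2\le\bar h(\theta)^2$ for all $\theta$.
\item[(b)] $\int_A\EE_\theta\hat h\,d\theta=\EE[\one_A(\vartheta)v]$ for every symmetric set $A$. In particular, $\delta_M=\int(\bar h-\EE_\theta\hat h)\,d\theta$.
\item[(c)] $\int\EE_\theta|\hat h-\bar h(\theta)|\,d\theta\le\sqrt{2\delta_M}$.
\item[(d)] $\delta_M\le M^{-1}\int\ell+\PP(U_0>\ell(\vartheta))$ for every symmetric function $\ell\ge0$.
\end{enumerate}
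\end{lemma}

\begin{proof}
(a) By \eqref{eq:hhat}, $0\le\hat h\le S/M$ and $S\hat h=M^{-1}\sum_{i\ne j}U_iU_j$. Hence
\[
\hat h^2\le\frac1{M^2}\sum_{i\ne j}U_iU_j .
\]
Both claims follow, because the trials are independent with mean $\bar h(\theta)$.

(b) Let $F(\theta,x)\ge0$ be symmetric in $\theta$. Permutations preserve volume and $h/G!=r_\omega w_\omega$, so
\begin{align}
\EE F(\vartheta,U_0)
&=\EE\int\frac1{G!}\sum_\sigma h(\sigma\theta)\,F\bigl(\theta,w_\omega(\sigma\theta)\bigr)\,d\theta
=\int\EE_\theta\bigl[U F(\theta,U)\bigr]\,d\theta.\label{eq:bias}
\end{align}
By exchangeability, $\EE_\theta\hat h=\EE_\theta[U_1S'/(U_1+S')]$, where $S'=U_2+\dots+U_M$ and $0/0=0$. Now apply \eqref{eq:bias} with $F(\theta,x)=\one_A(\theta)\,\EE_\theta[S'/(x+S')]$.

(c) By (a), $\EE_\theta(\hat h-\bar h)^2\le2\bar h(\bar h-\EE_\theta\hat h)$. Take square roots, integrate, and use the Cauchy--Schwarz inequality with $\int\bar h=1$ and (b).

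(d) We have $U_i^2\le\ell(\theta)U_i+SU_i\one\{U_i>\ell(\theta)\}$. Therefore, for almost every $\theta$,
\[
\bar h(\theta)-\EE_\theta\hat h=\frac1M\,\EE_\theta\frac{\sum_iU_i^2}{S}\le\frac{\ell(\theta)}M+\EE_\theta\bigl[U\one\{U>\ell(\theta)\}\bigr].
\]
Integrate, and apply \eqref{eq:bias} to the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Let $A,B$ and $A_M,B_M$ be the numerators and denominators of \eqref{eq:thames} and \eqref{eq:new}, each divided by $T$. Put $\rho_M=\EE[\one_H(\vartheta)v]$. Since $0\le v\le1$, we have $\rho-\delta_M\le\rho_M\le\rho$. A trial at $\vartheta$ is positive with positive probability, so $\rho_M>0$.

(i) Let $X_t$ be the $t$th term of the numerator of \eqref{eq:new}. Given the chain, the $X_t$ are independent, with means $m(\theta^{(t)})$, where $m(\theta)=\one_H(\theta)\EE_\theta\hat h/(\pi L)(\theta)$. By Lemma \ref{lem:w}(a), $m$ is bounded and the conditional second moments are at most $(qV(E))^{-2}$. By Lemma \ref{lem:w}(b), $\int mp=\rho_M/Z$. Write
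\[
A_M=\frac1T\sum_t m(\theta^{(t)})+\frac1T\sum_tY_t,\qquad Y_t=X_t-m(\theta^{(t)}).
\]
Averages of bounded functions obey the strong law along an ergodic chain, and the central limit theorem along a chain that is ergodic of degree 2 \cite[Theorems 3 and 4]{Tierney}. So the first average tends to $\rho_M/Z$. The second tends to zero by Kolmogorov's strong law, applied conditionally on the chain. Since $B_M\to\rho_M$, consistency follows.

For asymptotic normality, apply the strong law to the bounded functions $\EE[Y_t^2\one\{|Y_t|>k\}\mid\theta^{(t)}]$, for $k=0,1,2,\dots$. Their posterior means tend to zero as $k\to\infty$. Thus, for almost every path, the average conditional variance converges and Lindeberg's condition holds. The conditional characteristic function of $T^{-1/2}\sum_tY_t$ therefore converges to that of a fixed centred normal law. It follows that the two averages are jointly asymptotically normal and asymptotically independent. The denominator $B_M$ is an average of bounded independent variables and is independent of $A_M$. The delta method completes the proof.

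(ii) For independent draws, the delta method gives
\[
s_M^2+2=\frac1{\rho_M^2}\Bigl(\int_H\frac{\EE_\theta\hat h^2}{p}+\EE[\one_H(\vartheta)v^2]\Bigr),
\qquad
s^2+2=\frac1{\rho^2}\Bigl(\int_H\frac{\bar h^2}{p}+\rho\Bigr).
\]
By Lemma \ref{lem:w}(a) and $v\le1$, the first bracket is at most the second. Also $\rho_M\ge\rho-\delta_M$.

(iii) On $\{B>0\}$, put $e_1=Z|A_M-A|/B$ and $e_2=1-B_M/B$, and let both be zero otherwise. The variable $TB$ is binomial with parameters $T$ and $\rho$, so
\[
\EE\frac{\one\{B>0\}}B\le\EE\frac{2T}{TB+1}\le\frac2\rho .
\]
By Lemma \ref{lem:w}(c) and independence, $\EE e_1\le2\sqrt{2\delta_M}/\rho$. Given which uniform draws lie in $H$, each corresponding $1-v_t$ has mean $(\rho-\rho_M)/\rho$. Hence $\EE e_2\le\delta_M/\rho$. By Markov's inequality, $e_1$ and $e_2$ are both at most $\varepsilon/2$, except with probability $8\sqrt{\delta_M}/(\varepsilon\rho)$. If they are and $B>0$, then $B_M>0$ and
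\[
\Bigl|\frac{A_M}{B_M}-\frac AB\Bigr|\le\frac{e_1/Z+e_2A/B}{1-e_2}\le\varepsilon\Bigl(\frac1Z+\frac AB\Bigr).\qedhere
\]
\end{proof}

\subsection*{A.2 Proving the bound on the cost}

Multiplying $\hat\Sigma$ and $D$ by $c^2/R$ changes neither separability nor $\Lambda$, so we may describe the same ellipsoid with $c^2=R$. Let $\varphi$ be the $N(\hat\theta,\hat\Sigma)$ density. The formula for $V(E)$ and Stirling's bound give
\begin{equation}\label{eq:kappa}
\sup\frac h\varphi=\Gamma(R/2+1)\Bigl(\frac{2e}R\Bigr)^{R/2}\le\sqrt{\pi R}\,e^{1/(6R)}\le\kappa:=3\sqrt R .
\end{equation}

We use the following theorem of Jerrum, Sinclair and Vigoda \cite{JSV}. The permanent of a nonnegative $m\times m$ matrix can be estimated to relative error $\gamma$, with probability at least $3/4$, in a number of arithmetic operations that is polynomial in $m$ and $1/\gamma$ and independent of the entries. The bound has been improved to $O(m^3\gamma^{-2}\log^6(m/\gamma))$ in \cite[Corollary 2]{CGVY}. Taking the median of $O(\log(1/\eta))$ runs lowers the failure probability to $\eta$.

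\begin{lemma}\label{lem:r}
Let $f=K^{-1}\sum_{k=1}^Kf_k$, where the $f_k$ are Gaussian densities on $\Theta$ with the same $I$-separable covariance matrix. For $\eta\in(0,1)$ there is a random relabelling such that, for each $\theta\in E$ with distinct blocks,
\begin{equation}\label{eq:wbound}
w_\omega(\theta)\le2|\Omega_I|\,h(\theta)\,\frac{\bar f(\theta)}{f(\theta)}
\end{equation}
with probability at least $1-\eta$. A trial, or an evaluation of $w_\omega$, costs $K\log(2K/\eta)$ times a polynomial in $R$.
\end{lemma}

\begin{proof}
Fix the blocks that carry the labels in $I$. Let $y_g$ be $x_g$ minus its mean under $f_k$, and let $P$ be the common off-diagonal block in \eqref{eq:sep}. With all sums taken outside $I$,
\[
\sum_{g\ne g'}y_g^\top Py_{g'}=\Bigl(\sum_gy_g\Bigr)^\top P\Bigl(\sum_gy_g\Bigr)-\sum_gy_g^\top Py_g .
\]
The first term on the right does not depend on how the remaining blocks are labelled. So $f_k$ is a factor common to all completions of the labelling, times a product of one factor for each remaining label. The sum of $f_k$ over the completions is therefore a known multiple of the permanent of a positive matrix. This remains true after further labels have been assigned.

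The relabelling has three stages.
\begin{enumerate}
\item Choose an element of $\Omega_I$ uniformly, and give each label in $I$ to the block of the prescribed rank.
\item Choose $k$ with probability proportional to the estimated sum of $f_k$ over all completions.
\item Assign the other labels in increasing order. Choose each block with probability proportional to the estimated sum of $f_k$ over the completions that this choice leaves.
\end{enumerate}
The seed $\omega$ supplies the random numbers for every estimate of a permanent, and an estimate that is not positive is replaced by $1$. Given $\omega$, each estimate is a deterministic function of its matrix.

Let $\theta\in E$. Exactly one element of $\Omega_I$ agrees with $\theta$. The probability $r_\omega(\theta)$ of returning $\theta$ is thus $|\Omega_I|^{-1}$ times a sum over $k$ of products of at most $G+1$ positive choice probabilities. It is computed exactly from at most $K(G+1)^2$ estimates, whose matrices depend on $\theta$ and not on $\omega$. If all estimates were exact, the products would telescope, and $r_\omega(\theta)$ would equal
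\[
\frac1{|\Omega_I|}\,\frac{f(\theta)}{\sum_{\sigma:\,\sigma(g)=g\ \forall g\in I}f(\sigma\theta)}\ \ge\ \frac{f(\theta)}{|\Omega_I|\,G!\,\bar f(\theta)} .
\]
Require each estimate to be correct within a factor $2^{1/(2G+2)}$, except with probability $\eta/(K(G+1)^2)$. With probability at least $1-\eta$, all of them are. Each choice probability is then at least $2^{-1/(G+1)}$ times its exact value, which gives \eqref{eq:wbound}. The cost follows from $G\le R+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
Suppose first that $\hat\Sigma$ is $I$-separable. Apply Lemma \ref{lem:r} with $f=\varphi$ and $\eta=\delta/2$. By \eqref{eq:kappa} and Lemma \ref{lem:w}(d) with $\ell=2\kappa|\Omega_I|\bar\varphi$,
\[
\delta_M\le6|\Omega_I|\sqrt R/M+\delta/2 ,
\]
which is at most $\delta$ for the stated $M$.

In general, we compare $\varphi$ with a mixture of separable Gaussians. In most directions we bound the likelihood ratio, as in \cite{CD}. The directions in which $\varphi$ is much wider than $N(\hat\theta,D)$ are covered by random translates, as in the soft covering argument of \cite{Wyner}.

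Choose affine coordinates $y$ in which $N(\hat\theta,D)$ is standard normal and $\varphi$ has independent $N(0,1+\mu_i)$ coordinates. With $d(x)=x-\log(1+x)$, we have $\log\Lambda=\sum_id(\mu_i)$. Put
\[
J=\{i:\mu_i>2\},\qquad\log\Lambda_1=\sum_{i\notin J}d(\mu_i),\qquad\log\Lambda_2=\sum_{i\in J}d(\mu_i),
\]
\[
\eta=\frac\delta{4\kappa+4},\qquad K=\bigl\lceil4\Lambda_2^{0.9}\eta^{-2}\bigr\rceil .
\]
Let $z$ have independent $N(0,\mu_i)$ coordinates for $i\in J$ and zero coordinates otherwise. Let $f_1,\dots,f_K$ be the standard normal density translated by independent copies of $z$, and let $f$ be their average. Each $f_k$ has covariance $D$ in the original coordinates. We include the translations in the seed and, given them, use the relabelling of Lemma \ref{lem:r}. The mean $f_\infty=\EE f$ is the centred Gaussian density with variances $1+\mu_i$ on $J$ and $1$ elsewhere.

\emph{Comparing $\varphi$ with $f_\infty$.} A Gaussian integral gives
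\[
\log\int\Bigl(\frac\varphi{f_\infty}\Bigr)^{1/5}\varphi=\frac12\sum_{i\notin J}\Bigl(\frac{d(\mu_i)}5+d\bigl(-\mu_i/5\bigr)\Bigr).
\]
Since $d(x)=x^2\int_0^1t(1+tx)^{-1}dt$, we have $d(\mu)\ge\mu^2/6$ and $d(-\mu/5)\le\mu^2/30$ for $-1<\mu\le2$. The right side is therefore at most $\frac15\log\Lambda_1$. By Markov's inequality, the event $\varphi>\Lambda_1\eta^{-5}f_\infty$ has probability at most $\eta$ under $\varphi$.

\emph{Comparing $f_\infty$ with $f$.} For $z\sim N(0,\mu)$ on the line, $\EE e^{-(y-z)^2}=(1+2\mu)^{-1/2}e^{-y^2/(1+2\mu)}$. Hence
\[
\EE\int|f-f_\infty|\le\frac1{\sqrt K}\int\sqrt{\EE f_1^2}=\frac1{\sqrt K}\prod_{i\in J}(1+2\mu_i)^{1/4}\le\frac\eta2 .
\]
The last step uses $\frac12\log(1+2\mu)\le0.9\,d(\mu)$ for $\mu\ge2$. This holds at $\mu=2$, where the two sides are $0.804\ldots$ and $0.811\ldots$, and it persists because the derivatives are at most $0.2$ and at least $0.6$. The ratio $f/f_\infty$ depends on $y$ only through the coordinates in $J$, which have the same law under $\varphi$ and $f_\infty$. So the event $f<f_\infty/2$ has probability at most $\eta$ under $\varphi$, on average over the translations.

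\emph{Conclusion.} By \eqref{eq:kappa}, each of these two events has probability at most $\kappa\eta$ at $\vartheta$. By symmetry, $\EE[\bar f(\vartheta)/\bar h(\vartheta)]=\EE\int_{\bar h>0}\bar f\le1$, so $\bar f(\vartheta)>\bar h(\vartheta)/\eta$ has probability at most $\eta$. The bound \eqref{eq:wbound} fails with probability at most $\eta$. Except with probability $(2\kappa+2)\eta=\delta/2$, we thus have
\[
U_0\le2|\Omega_I|\,\frac h\varphi\,\frac\varphi{f_\infty}\,\frac{f_\infty}f\,\bar f\le4\kappa|\Omega_I|\Lambda_1\eta^{-6}\,\bar h
\]
at $\vartheta$. Lemma \ref{lem:w}(d) now gives $\delta_M\le\delta$ for $M=\lceil8\kappa|\Omega_I|\Lambda_1\eta^{-6}/\delta\rceil$. Each $\hat h_t$ or $v_t$ costs $MK\log(2K/\eta)$ times a polynomial in $R$. Finally, $K\log(2K/\eta)=O(\Lambda_2\eta^{-3})$ and $\Lambda_1\Lambda_2=\Lambda$.
\end{proof}

\subsection*{A.3 Proving the bounds for Gaussian mixture posteriors}

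\begin{proof}[Proof of Theorem \ref{thm:var}]
Let $h_k=\one_{A_k}/V(A_k)$. The left side of \eqref{eq:var} equals $\int(\sum_kb_kh_k)^2/p-1$. As in the usual proof that the $\chi^2$ divergence is jointly convex, the Cauchy--Schwarz inequality gives
\[
\Bigl(\sum_kb_kh_k\Bigr)^2\le p\sum_k\frac{b_k^2h_k^2}{a_kp_k},
\]
and \eqref{eq:var} follows. Conversely, $\int(\sum_kb_kh_k)^2/p\ge\sum_kb_k^2\int h_k^2/p$. Translate the pairs so that the distances between the means tend to infinity. In coordinates centred at the $k$th mean, $p$ converges pointwise to $a_kp_k$. By Fatou's lemma, the bound \eqref{eq:var} is attained in the limit. For the stated ellipsoids, \eqref{eq:kappa} gives $\int h_k^2/p_k\le3\sqrt R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $H=\Theta$, so $\pi L$ is not needed at the uniform draws, and $\rho_M\ge1/2$. By Lemma \ref{lem:w}(b), $ZA_M$ and $B_M$ both have mean $\rho_M$. By \eqref{eq:kappa}, $\bar h\le\kappa p/a$, so Lemma \ref{lem:w}(a) bounds the relative variance of $A_M$ by $4\kappa/(aT)$. That of $B_M$ is at most $(1/\rho_M-1)/T\le1/T$. By Chebyshev's inequality, both relative errors are at most $\varepsilon/3$, except with probability $117\sqrt R/(aT\varepsilon^2)<1/4$. In that case the ratio has relative error at most $\varepsilon$. The cost is $2T$ times the bound in Theorem \ref{thm:cost}.
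\end{proof}

\subsection*{A.4 Proving that polynomial cost is impossible in general}

The proof of Theorem \ref{thm:hard} hides a number partitioning problem in the labels. Reductions that turn modular problems into Gaussian number partitioning also appear in \cite{Vafa}.

\paragraph{The construction}
Let $\varphi_0$ be the standard normal density on $\mathbb R^G$, let $\beta=4^{-n}$, and let $\mathcal S=\{s\in\{\pm1\}^G:s_G=1\}$. Put $\alpha=G\theta\bmod1$, a point of the torus $(\mathbb R/\mathbb Z)^G$. Let $\nu$ be the number of $s\in\mathcal S$ for which $\langle s,\alpha\rangle$ is within $\beta$ of an integer. This condition is the same for $s$ and $-s$, so $\nu$ is a symmetric function of $\theta$. The two unnormalised posteriors are
\[
\varphi_0\qquad\text{and}\qquad\varphi_0\one\{\nu\ge1\},
\]
with integrals $Z_0=1$ and $Z_1$. For $s\in\mathcal S$, let
\[
E_s=\bigl\{\theta:\|\theta\|^2+G^3\beta^{-2}\langle s,\theta\rangle^2<G\bigr\}.
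\]
Take $E=E_{s^0}$, where $s^0\in\mathcal S$ is balanced, meaning that its entries sum to zero. Take $q=(2\pi e)^{-G/2}$.

On $E_s$ we have $|G\langle s,\theta\rangle|<\beta$, so $s$ is counted by $\nu$, and we have $\varphi_0>q$. Both unnormalised posteriors therefore equal $\varphi_0$ on $E$, and $\rho=1$ for both. Moreover, $c^2=G$, and $\hat\Sigma^{-1}$ has one eigenvalue $1+G^4\beta^{-2}$ and all others equal to $1$. This proves (i).

Suppose that $\alpha$ is uniform on the torus. Distinct elements of $\mathcal S$ are linearly independent in pairs, so the variables $\langle s,\alpha\rangle\bmod1$ are uniform and pairwise independent. With $\lambda=2^{1-n}$, this gives
\begin{equation}\label{eq:nu}
\EE\nu=\lambda,\qquad\EE[\nu(\nu-1)]\le\lambda^2 .
\end{equation}
Under $\varphi_0$, the coordinates of $\alpha$ are independent. By Poisson summation, each has density $1+2\sum_{k\ge1}e^{-2\pi^2k^2G^2}\cos(2\pi kx)$. The density of $\alpha$ is thus within $2^{-G}$ of $1$. Hence
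\begin{equation}\label{eq:Z1}
Z_1\le2\lambda,\qquad\int\nu^2\varphi_0\le4\lambda .
\end{equation}

\paragraph{Proof of (ii)}
Since $\rho=1$, the denominator of \eqref{eq:thames} is $T$, and the THAMES is unbiased. The function $\bar h$ is the average of $\one_{E_s}/V(E)$ over the balanced $s\in\mathcal S$, of which there are $\frac12\binom G{G/2}\ge2^n/\sqrt{2G}$. By \eqref{eq:kappa}, on $E_s$ we have
\[
1/V(E)\le3\sqrt G\,(1+G^4\beta^{-2})^{1/2}\varphi_0 .
\]
Consequently $\bar h\le6G^32^n\nu\varphi_0$. By \eqref{eq:Z1},
\[
\int\frac{\bar h^2}{p_1}\le Z_1\cdot36G^64^n\int\nu^2\varphi_0\le1152\,G^6 .
\]

\paragraph{Proof of (iii)}
We turn one subset sum instance $(a_1,\dots,a_n,y)$ into one posterior draw. Let $Q=8^n$. Draw $\zeta_1,\dots,\zeta_n$ uniformly from $[0,1]$ and $\zeta$ uniformly from $[-\beta,\beta]$, independently. Set
\[
\alpha_i=\frac{a_i+\zeta_i}Q\quad(i\le n),\qquad\alpha_G=\frac{2y}Q-\sum_{i\le n}\alpha_i+\zeta\pmod1 .
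\]
Then draw $\theta$ from $\varphi_0$ conditioned on $G\theta\equiv\alpha$. This conditional law is a product of one-dimensional discrete Gaussians. It is also the conditional law under $p_1$ whenever $\nu\ge1$. Working with polynomially many bits in $t$ and $G$ changes the law of the rounded draw, together with its rounded density value, by at most $2^{-G}$ in total variation.

Suppose that $y$ is uniform. Then $2y/Q\bmod1$ is uniform on a grid of spacing $2/Q$, and the length $2\beta$ is an integer multiple of this spacing. So $\alpha$ is exactly uniform, and the law of $\theta$ is within $2^{-G}$ of $p_0$ in total variation.

Suppose instead that $y\equiv\sum_ib_ia_i$. Put $s_i=1-2b_i$ and $s_G=1$. Then
\[
\langle s,\alpha\rangle\equiv\zeta-\frac2Q\sum_ib_i\zeta_i\pmod1 .
\]
The last term is at most $2n/Q$, so deleting it from $\alpha_G$ changes the law of $\alpha$ by at most $n2^{-n}$ in total variation. After the deletion, $s$ is uniform on $\mathcal S$, and $\alpha$ is uniform on the set where $\langle s,\alpha\rangle$ is within $\beta$ of an integer. Thus $\alpha$ has density $\nu/\lambda$. By \eqref{eq:nu}, this law gives mass at least $1-\lambda$ to $\{\nu=1\}$. On that set its density $1/\lambda$ is at most the uniform density on $\{\nu\ge1\}$, so the two laws are within $\lambda$ of each other. The latter is within $O(2^{-G})$ of the law of $\alpha$ under $p_1$. Hence the law of $\theta$ is within $O(n2^{-n})$ of $p_1$.

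Run the estimator on draws made in this way from independent instances, and answer every density query with $\varphi_0$. This answer is correct under both posteriors, at their own draws and throughout $E$. Accept if the output is at least $2^{n/2}$. Under $p_0$, this has probability at most $1/3$. Under $p_1$, it has probability at least $2/3$, because \eqref{eq:Z1} gives $1/(2Z_1)\ge2^{n-3}\ge2^{n/2}$. The estimator reads at most $t$ draws. The acceptance probabilities for $t$ subset sum targets and for $t$ uniform targets therefore differ by at least $1/3-O(tn2^{-n})$.

To test a single instance, choose $j$ uniformly from $\{1,\dots,t\}$ and use the instance for the $j$th draw. Make the earlier draws from simulated instances with subset sum targets, and the later draws from simulated instances with uniform targets. Stop the estimator after time $t$. The differences in acceptance probability telescope over $j$, so the advantage is at least $1/(3t)-O(n2^{-n})$. \qed

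\end{document}
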